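\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prb}{\mathsf{P}}
\newcommand{\ff}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\RR}{\mathbb R}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{Fractional and integral rainbow matchings\\ in dense hypergraphs of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a fractional rainbow matching in $[n]^k$ or $\binom{[n]}k$ can be rounded with an arbitrarily small relative loss, provided that it is spread over families that are a large constant times bigger than a star. The constant does not depend on $n$ or $k$, and the condition on the sizes is best possible up to its value. This gives approximate Hall and K\H onig theorems for hypergraphs of every uniformity.
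\end{abstract}

\section{Introduction}

In this paper $\HH$ is one of two complete $k$-uniform hypergraphs. The first is the $k$-partite hypergraph $[n]^k$, for which we put $m:=n$. The second is $\binom{[n]}k$, for which we put $m:=n/k$. In both cases the vertex set $V$ has $km$ elements, and every vertex lies in $|\HH|/m$ edges, which form a \emph{star}. A \emph{rainbow matching} for $\ff_1,\ldots,\ff_s\subset\HH$ is a choice of pairwise disjoint $A_1\in\ff_1,\ldots,A_s\in\ff_s$. We write $\nu(\ff)$ for the matching number of $\ff$ and $\Delta(\ff)$ for its maximum degree.

Aharoni and Howard \cite{AH} conjectured that any $s$ subfamilies of $[n]^k$ of size greater than $(s-1)n^{k-1}$ have a rainbow matching. Kiselev and Kupavskii \cite{KK} proved this for $s\ge470$. The counterpart for $\binom{[n]}k$ is the following rainbow form \cite{AH,HLS} of the Erd\H os Matching Conjecture \cite{E}.

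\begin{conj}\label{conjEMC}
Let $n\ge sk$. Any families $\ff_1,\ldots,\ff_s\subset\binom{[n]}k$ of size greater than $\max\big\{\binom nk-\binom{n-s+1}k,\binom{sk-1}k\big\}$ have a rainbow matching.
\end{conj}

All the extremal examples in these problems come from weights. For $w\colon V\to\RR_{\ge0}$ write $w(A):=\sum_{v\in A}w(v)$. If $\theta_1+\ldots+\theta_s>w(V)$, then the families $\{A\in\HH: w(A)\ge\theta_i\}$ have no rainbow matching. We prove that large families have essentially no other obstructions, whatever the value of $k$.

A \emph{fractional rainbow matching} is a collection of probability measures $\rho_i$ on $\ff_i$, $i\in[s]$. Its \emph{load} at a vertex $v$ is $\ell(v):=\sum_i\rho_i(v)$, where $\rho_i(v)$ is the total mass of the edges that contain $v$. We call it \emph{$L$-flat} if $\rho_i(A)\le m/(L|\HH|)$ for all $i$ and all edges $A$. For example, uniform measures on families that are at least $L$ times as large as a star are $L$-flat. Our main results are the following two theorems.

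\begin{thm}\label{thm1}
There is an absolute constant $C_0\ge1$ with the following property. Let $0<\eps\le1/2$ and $L\ge C_0\eps^{-4}$. If $\ff_1,\ldots,\ff_s\subset\HH$ have an $L$-flat fractional rainbow matching with all loads at most $1-\eps$, then some $\lceil(1-\eps)s\rceil$ of these families have a rainbow matching.
\end{thm}

For denser families nothing has to be discarded.

\begin{thm}\label{thm2}
There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$ and $\delta:=m^{-1/8}$. If $\ff_1,\ldots,\ff_s\subset\HH$ have a $\delta m$-flat fractional rainbow matching with all loads at most $1-\delta$, then they have a rainbow matching.
\end{thm}

Neither statement restricts $k$. In $[n]^k$ it may be arbitrarily large compared with $n$, and in $\binom{[n]}k$ it may be linear in $n$. Here are three consequences. The first removes the factor $k$ from the greedy bound $\nu(\ff)\ge|\ff|/(k\Delta(\ff))$.

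\begin{cor}\label{cordeg}
Let $\eps$ and $L$ be as in Theorem~\ref{thm1}. If $\ff\subset\HH$ and $|\ff|\ge L|\HH|/m$, then $\nu(\ff)\ge(1-3\eps)|\ff|/\Delta(\ff)$.
\end{cor}

Thus a regular family that is much larger than a star has an almost perfect matching. This is the correct threshold: in Section~\ref{sec4} we show that in $\binom{[n]}k$ one needs $L=\Omega(1/\eps)$ for every $k\ge2$. The next two statements are approximate versions of the theorems of K\H onig and Hall.

\begin{cor}\label{corkonig}
Let $\eps$ and $L$ be as in Theorem~\ref{thm1}. For every $\ff\subset\HH$ there is $w\colon V\to\RR_{\ge0}$ with $w(V)\le(1+6\eps)(\nu(\ff)+1)$ such that all but at most $L|\HH|/m$ members of $\ff$ satisfy $w(A)\ge1$.
\end{cor}

\begin{cor}\label{corhall}
Let $m$ and $\delta$ be as in Theorem~\ref{thm2}. If $\ff_1,\ldots,\ff_s\subset\HH$ have no rainbow matching, then there are $w\colon V\to\RR_{\ge0}$ with $w(V)=1$ and numbers $\theta_i$ with $\theta_1+\ldots+\theta_s>1-\delta$ such that, for each $i$, fewer than $\delta|\HH|$ members of $\ff_i$ satisfy $w(A)<\theta_i$.
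\end{cor}

Let us compare this with earlier work. When $k$ is fixed and $L\ge L_0(k,\eps)$, Theorem~\ref{thm1} follows from Kahn's fractional version \cite{Ka} of the theorem of Frankl--R\"odl and Pippenger \cite{FR,PS}. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{A+} used nibble results of this kind to link extremal problems on matchings with tail bounds for sums of independent random variables. For fixed $k$ and large $s$ this approach has recently succeeded. Cao, Liu and Zhang \cite{CLZ} proved an approximate cover lemma, the closest precursor of Corollary~\ref{corkonig}, and Chi, Sun and Wang \cite{CSW} proved the Erd\H os Matching Conjecture for $s\ge s_0(k)$. The nibble, however, deteriorates exponentially with $k$. For instance, the results of Alon, Bollob\'as, Kim and Vu \cite{ABKV} on growing uniformity apply to our setting only when $k=O(\log n)$.

The methods that work for all $k$ lose a constant factor in the size of the matching. The Erd\H os Matching Conjecture is known for roughly $n\ge2sk$ (Frankl \cite{F}), and for $n\ge\frac53sk$ and large $s$ (Frankl and Kupavskii \cite{FK}). Conjecture~\ref{conjEMC} is known for $n\ge Csk$ with larger constants $C$ (Keevash, Lifshitz, Long and Minzer \cite{KLLM}; Kupavskii \cite{Ku}, for large $s$). Structural descriptions of large families without matchings come from junta approximations \cite{KL,FK2,KLLM}, and also need $n/(sk)$ to be large. Corollaries~\ref{corkonig} and~\ref{corhall} give such a description all the way up to almost perfect matchings. In Section~\ref{sec4} we use them to answer, up to an error of $m^{-1/8}$, the question from \cite{KK} on which sequences of sizes force a rainbow matching. We also derive an asymptotic bound for the Erd\H os Matching Conjecture that is uniform in $k$. Our results are asymptotic, and they do not settle Conjecture~\ref{conjEMC} or the remaining cases of the conjecture of Aharoni and Howard.

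The proof does not choose the edges one after another. It builds all of them at once, one coordinate at a time. As this happens, the conditional load of each vertex changes, and collisions can be avoided as long as these loads stay below $1$. Flatness bounds the \emph{total} variance of the conditional loads, summed over all vertices, by a quantity that does not depend on the number of coordinates. We control this variance by the method of conditional expectations (see \cite{R}). The rounding of a single coordinate is related to dependent rounding along alternating paths \cite{GKPS} and to Bansal's sub-isotropic rounding \cite{B}. The use of intersections with a random matching in the proof of Theorem~\ref{thm2} follows \cite{FK,KK}.

Section~\ref{sec2} contains the rounding theorem for general product spaces. In Section~\ref{sec3} we prove Theorems~\ref{thm1} and~\ref{thm2} and their corollaries.

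\section{Rounding in product spaces}\label{sec2}

Let $\Omega_1,\ldots,\Omega_N$ be disjoint finite alphabets, and let $\mu_j$ be a probability measure on $\Omega_j$ that is positive on every letter. Put $\Omega:=\prod_j\Omega_j$ and $\mu:=\bigotimes_j\mu_j$. Fix subsets $V_j\subset\Omega_j$. Their elements are called \emph{vertices}, and $V:=\bigcup_jV_j$. Two words $x,y\in\Omega$ are \emph{disjoint} if there is no $j$ with $x_j=y_j\in V_j$.

For a probability measure $\rho$ on $\Omega$ and $a\in\Omega_j$, let $\rho(a)$ be the probability that $x_j=a$. Let $\rho(a\mid x_{<j})$ be the same probability conditioned on the first $j-1$ letters. The \emph{energy} of $\rho$ is
$$
\En(\rho):=\E_{x\sim\rho}\sum_{j=1}^N\sum_{v\in V_j}\big(\rho(v\mid x_{<j})-\mu_j(v)\big)^2 .
$$
We first show that a measure of bounded density has small energy, regardless of $N$.

\begin{prop}\label{propenergy}
Suppose that $\mu_j(v)\le p$ for all $j$ and all $v\in V_j$, and that $\rho(x)\le\mu(x)/(Lp)$ for all $x\in\Omega$. Then
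$$
\En(\rho)\le\varphi(L):=\frac{4(1+\ln(1+L))}L .
$$
\end{prop}

\begin{proof}
Put $\alpha:=1/L$ and $\psi(u):=u\ln u-(u+\alpha)\ln(u+\alpha)$. This function is decreasing on $[0,\infty)$, and $\psi''(u)=\alpha/(u(u+\alpha))$. For $y>0$ and $z\ge0$ let
$$
B(y,z):=\psi(z)-\psi(y)-\psi'(y)(z-y)=\int_y^z(z-u)\psi''(u)\,du .
$$
We claim that
\begin{equation}\label{eqB}
B(y,z)\ge\frac{\alpha(z-y)^2}{2(y+\alpha)\max(y,z)} .
\end{equation}
If $z\le y$, this holds because $\psi''\ge\psi''(y)$ on $(z,y]$. If $z>y$, then $\psi''(u)\ge\alpha y/((y+\alpha)u^2)$ on $[y,z]$. Hence $B(y,z)\ge\frac{\alpha y}{y+\alpha}(t-1-\ln t)$ with $t=z/y$, and \eqref{eqB} follows from the inequality $t-1-\ln t\ge(t-1)^2/(2t)$ for $t\ge1$.

Let $f:=\rho/\mu$ and $f_j:=\E_\mu[f\mid x_1,\ldots,x_j]$. Fix a prefix $x_{<j}$ on which $y:=f_{j-1}>0$. For $a\in\Omega_j$ let $z_a$ be the value of $f_j$ when $x_j=a$. Then $\sum_a\mu_j(a)z_a=y$ and $\rho(a\mid x_{<j})=\mu_j(a)z_a/y$. For a vertex $v\in V_j$ the number $\mu_j(v)\max(y,z_v)$ is at most $y$. It is also at most $\alpha$, because $f\le\alpha/p$. So \eqref{eqB} gives
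$$
\frac{\mu_j(v)(z_v-y)^2}{y}\le2B(y,z_v)\min(y,\alpha)\Big(\frac1\alpha+\frac1y\Big)\le4B(y,z_v).
$$
Since $B\ge0$, it follows that
$$
y\sum_{v\in V_j}\big(\rho(v\mid x_{<j})-\mu_j(v)\big)^2\le4\sum_{a\in\Omega_j}\mu_j(a)B(y,z_a)=4\,\E_\mu\big[\psi(f_j)-\psi(f_{j-1})\mid x_{<j}\big].
$$
On prefixes with $f_{j-1}=0$ the conditional expectation on the right is zero. Averaging with respect to $\mu$ and summing over $j$, we obtain
$$
\En(\rho)\le4\big(\E_\mu\psi(f)-\psi(1)\big)\le4\big(\psi(0)-\psi(1)\big)=4\big(\ln(1+\alpha)+\alpha\ln(1+1/\alpha)\big)\le\varphi(L).\qedhere
$$
\end{proof}

The next proposition rounds one coordinate. It says that if a fractional assignment has slack $\eps$, then an injective choice can do as well as independent random choices, except for a factor $O(1/\eps)$ in the variance.

\begin{prop}\label{propassign}
Let $q_1,\ldots,q_s$ be probability measures on a finite set $W$ with $\sum_iq_i(u)\le1-\eps$ for all $u\in W$, where $0<\eps<1$. Let $D$ and $g_i(u)$ be vectors in a Euclidean space such that $\sum_uq_i(u)g_i(u)=0$ for each $i$, and let $c_i(u)$ be real numbers. Then there are distinct $\sigma_1,\ldots,\sigma_s\in W$ with $q_i(\sigma_i)>0$ such that
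$$
\Big\|D+\sum_ig_i(\sigma_i)\Big\|^2+\sum_ic_i(\sigma_i)\le\|D\|^2+\sum_{i,u}q_i(u)\Big(c_i(u)+\frac{20}\eps\|g_i(u)\|^2\Big).
$$
\end{prop}

\begin{proof}
Call $\sigma$ \emph{admissible} if the $\sigma_i$ are distinct and $q_i(\sigma_i)>0$ for all $i$. An admissible $\sigma$ exists by Hall's theorem. Put $c_i'(u):=c_i(u)+\frac{10}\eps\|g_i(u)\|^2$, and choose an admissible $\sigma$ that minimizes
$$
\Big\|D+\sum_ig_i(\sigma_i)\Big\|^2+\sum_ic_i'(\sigma_i).
$$
Let $G:=\sum_ig_i(\sigma_i)$ and $U:=\{\sigma_1,\ldots,\sigma_s\}$.

Consider the random walk on $W$ that steps from $\sigma_i$ to $u$ with probability $q_i(u)$ and stops when it leaves $U$. Let $P$ be its transition matrix restricted to $U\times U$, and let $\mathbf 1$ be the all-ones row vector. Then $\mathbf 1P\le(1-\eps)\mathbf 1$, so $b:=\mathbf 1-\mathbf 1P$ is positive and
\begin{equation}\label{eqtail}
\sum_{r\ge t}bP^r=\mathbf 1P^t\le(1-\eps)^t\,\mathbf 1\qquad\text{for all }t\ge0 .
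\end{equation}
Start the walk with the (unnormalized) measure $b$, and number its steps $0,1,2,\ldots$. The walks whose $r$-th step goes from $\sigma_i$ to $u$ have total weight $(bP^r)(\sigma_i)q_i(u)$. By \eqref{eqtail}, almost all walks are finite. Moreover, for each $i$ the numbers $(bP^r)(\sigma_i)$, $r\ge0$, form a probability distribution with mean at most $1/\eps$ and second moment at most $2/\eps^2$. Consequently
\begin{equation}\label{eqmom}
\sum_{r\ge0}(bP^r)(\sigma_i)=1,\qquad\sum_{r\ge0}(bP^r)(\sigma_i)\,(r+1/\eps)^2\le5/\eps^2 .
\end{equation}

Fix a finite walk. If its $r$-th step goes from $\sigma_i$ to $u$, put $d_r:=g_i(u)-g_i(\sigma_i)$ and $e_r:=c'_i(u)-c'_i(\sigma_i)$. By erasing loops, partition the steps into \emph{pieces}: some simple cycles (possibly of length one) and one simple path that ends outside $U$. Take a piece $K$ and, for each of its steps $\sigma_i\to u$, replace $\sigma_i$ by $u$. The result is admissible, so by minimality
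$$
0\le2\Big\langle D+G,\sum_{r\in K}d_r\Big\rangle+\Big\|\sum_{r\in K}d_r\Big\|^2+\sum_{r\in K}e_r .
$$
We have $\sum_{r\ge0}(r+1/\eps)^{-2}\le2\eps$, so the Cauchy--Schwarz inequality bounds the middle term by $2\eps\sum_{r\in K}(r+1/\eps)^2\|d_r\|^2$. Sum over the pieces, and then over all walks with their weights. By \eqref{eqmom} and the condition $\sum_uq_i(u)g_i(u)=0$, we get
$$
0\le-2\langle D+G,G\rangle+\frac{10}\eps\sum_{i,u}q_i(u)\|g_i(u)-g_i(\sigma_i)\|^2+\sum_{i,u}q_i(u)c'_i(u)-\sum_ic'_i(\sigma_i).
$$
Since $\sum_uq_i(u)\|g_i(u)-g_i(\sigma_i)\|^2=\sum_uq_i(u)\|g_i(u)\|^2+\|g_i(\sigma_i)\|^2$, the terms with $\|g_i(\sigma_i)\|^2$ cancel, and we are left with
$$
2\langle D+G,G\rangle+\sum_ic_i(\sigma_i)\le\sum_{i,u}q_i(u)\Big(c_i(u)+\frac{20}\eps\|g_i(u)\|^2\Big).
$$
It remains to note that $\|D+G\|^2-\|D\|^2\le2\langle D+G,G\rangle$.
\end{proof}

\subsection{The rounding theorem}

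We write $t_+:=\max(t,0)$.

\begin{thm}\label{thmround}
Let $\rho_1,\ldots,\rho_s$ be probability measures on $\Omega$, let $\ell(v):=\sum_i\rho_i(v)$ for $v\in V$, and let $0<\eps\le1/2$. Then there are words $x^i$ in the support of $\rho_i$ and a set $J\subset[s]$ such that the words $x^i$, $i\notin J$, are pairwise disjoint and
$$
|J|\le\frac{10}{\eps^2}\sum_{i=1}^s\En(\rho_i)+\frac1{2\eps}\sum_{v\in V}\big(\ell(v)-1+2\eps\big)_+^2 .
$$
\end{thm}

\begin{proof}
For $x$ in the support of $\rho_i$, let $Y_i(x)\in\RR^V$ be the vector whose entry at $v\in V_j$ is $\rho_i(v\mid x_{<j})$. For a prefix $h$ of positive $\rho_i$-probability put
$$
y_i(h):=\E_{\rho_i}[Y_i\mid h],\qquad R_i(h):=\E_{\rho_i}\big[\|Y_i-y_i(h)\|^2\mid h\big].
$$
For the empty prefix, the entry of $y_i(\varnothing)$ at $v$ is $\rho_i(v)$. Also $R_i(\varnothing)\le\En(\rho_i)$, because the mean minimizes the expected squared distance.

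We construct the words $x^1,\ldots,x^s$ simultaneously, letter by letter. When the current prefixes are $h_1,\ldots,h_s$, define
$$
D:=\sum_i\big(y_i(h_i)-y_i(\varnothing)\big),\qquad\Phi:=\|D\|^2+\frac{20}\eps\sum_iR_i(h_i).
$$
Let $\Phi_j$ be the value of $\Phi$ after $j$ letters.

Suppose that $j-1$ letters have been chosen. For $a\in\Omega_j$ let $\pi_i(a):=\rho_i(a\mid h_i)$, and for $v\in V_j$ let $\kappa(v):=\sum_i\pi_i(v)$. If $\pi_i(a)>0$, put $g_i(a):=y_i(h_ia)-y_i(h_i)$. Then
\begin{equation}\label{eqvar}
\sum_a\pi_i(a)g_i(a)=0,\qquad\sum_a\pi_i(a)\big(R_i(h_ia)+\|g_i(a)\|^2\big)=R_i(h_i).
\end{equation}

Let $W$ consist of one \emph{shared} copy of each $v\in V_j$ and, for each $i$, two \emph{private} copies of each $a\in\Omega_j$. We obtain $q_i$ by distributing each mass $\pi_i(a)$ among the copies of $a$. If $a$ is a vertex with $\kappa(a)>0$, then the fraction $\min\{1,(1-\eps)/\kappa(a)\}$ of this mass goes to the shared copy. The remaining mass (all of it, if $a$ is not a vertex) is split equally between the two private copies that belong to $i$. Every element of $W$ receives total mass at most $1-\eps$. The private copies of a vertex $v$ together receive $(\kappa(v)-1+\eps)_+$.

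For a copy $u$ of $a$ with $q_i(u)>0$ put $g_i(u):=g_i(a)$ and $c_i(u):=\frac{20}\eps R_i(h_ia)$, and add $2\eps$ to $c_i(u)$ if $u$ is a private copy of a vertex. Apply Proposition~\ref{propassign}, and let $x^i_j$ be the letter of which $\sigma_i$ is a copy. Let $J_j$ be the set of those $i$ for which $\sigma_i$ is a private copy of a vertex. Two words with indices outside $J_j$ cannot have the same vertex in position $j$. By Proposition~\ref{propassign} and \eqref{eqvar},
$$
\Phi_j+2\eps|J_j|\le\Phi_{j-1}+2\eps\sum_{v\in V_j}(\kappa(v)-1+\eps)_+ .
$$

Put $J:=\bigcup_jJ_j$. When the words are complete, all $R_i$ vanish and the entry of $D$ at $v$ is $\kappa(v)-\ell(v)$. Summing the last inequality over $j$ gives
$$
\sum_{v\in V}(\kappa(v)-\ell(v))^2+2\eps|J|\le\frac{20}\eps\sum_i\En(\rho_i)+2\eps\sum_{v\in V}(\kappa(v)-1+\eps)_+ .
$$
Finally, $4\eps t_+\le(t+\eps)_+^2$ for every real $t$, and therefore
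$$
2\eps(\kappa(v)-1+\eps)_+\le\tfrac12(\kappa(v)-1+2\eps)_+^2\le(\kappa(v)-\ell(v))^2+(\ell(v)-1+2\eps)_+^2 .
$$
The terms $(\kappa(v)-\ell(v))^2$ cancel, and the theorem follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec3}

We need two product spaces, which we call \emph{standard spaces with parameter $m$}. The first is $[m]^k$ with the uniform measure, where all letters are vertices. The second is the \emph{cube} $2^{[n]}$, where each vertex is included independently with probability $1/m$. In the cube each alphabet consists of one vertex and one blank letter. In both spaces every vertex has probability $1/m$.

In both theorems the loads sum to $sk$ and there are $km$ vertices, so $s\le m$. The next proposition moves a measure from $\binom{[n]}k$ to the cube.

\begin{prop}\label{proppad}
There is an absolute constant $C_1\ge1$ with the following property. Let $m=n/k\ge2$ and $0<\eta\le1$, and let $\rho$ be a probability measure on $\binom{[n]}k$ with $\rho(A)\le M/\binom nk$ for all $A$. Then there is a probability measure $\rho'$ on the cube with parameter $m$ such that $\rho'\le C_1M\eta^{-1/2}\mu$, such that $\rho'(v)\le\rho(v)+2\eta/m$ for every vertex $v$, and such that every set in the support of $\rho'$ contains a set in the support of $\rho$.
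\end{prop}

\begin{proof}
Let $X$ be binomial with parameters $n$ and $k/n$. By Stirling's formula, $\Prb[X=k]=\Omega(k^{-1/2})$. For an integer $0\le r\le\sqrt k-1$ we have $r/(n-k)\le r/k\le1/4$, so
$$
\frac{\Prb[X=k+r+1]}{\Prb[X=k+r]}=\frac{1-r/(n-k)}{1+(r+1)/k}\ge e^{-(3r+1)/k}.
$$
Hence $\Prb[X=k+r]=\Omega(k^{-1/2})$ for all integers $0\le r\le\sqrt k$. At least $\sqrt{\eta k}$ of these integers satisfy $r\le\eta k$. Thus $\Prb[k\le X\le(1+\eta)k]\ge\sqrt\eta/C_1$ for some absolute constant $C_1$.

Sample $A$ from $\rho$. Independently, sample $X$ conditioned on $k\le X\le(1+\eta)k$, and add to $A$ a uniformly random set of $X-k$ other vertices. Let $\rho'$ be the law of the resulting set. Given $X$, any particular $X$-element set is obtained with probability at most $M/\binom nX$, which gives the bound on $\rho'/\mu$. A given vertex is added with probability at most $\eta k/(n-k)\le2\eta/m$.
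\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Flatness forces $m\ge L\ge2$. If $\HH=\binom{[n]}k$, apply Proposition~\ref{proppad} with $\eta=\eps/4$ to each $\rho_i$. For either choice of $\HH$ we now have measures on a standard space with loads at most $1-\eps/2$ and densities at most $m/L'$, where $L':=L\sqrt\eps/(2C_1)$. By Proposition~\ref{propenergy}, their energies are at most $\varphi(L')$. Theorem~\ref{thmround}, applied with $\eps/4$ in place of $\eps$, gives pairwise disjoint words for all but $160\eps^{-2}\varphi(L')s$ of the indices. Each word contains a member of the corresponding family. Since $\varphi(L')=O(L'^{\,-6/7})$ and $L'\ge C_0\eps^{-7/2}/(2C_1)$, the number of exceptional indices is at most $\eps s$ when $C_0$ is large enough.
\end{proof}

For Theorem~\ref{thm2} we first set aside a random matching, which will later serve the exceptional indices.

\subsection{Random matchings in a standard space}

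Let $m$ be large and $r\le m/4$. Choose pairwise disjoint words $y^1,\ldots,y^r$ as follows, independently in each coordinate. In $[m]^k$, take $r$ distinct letters uniformly at random. In the cube, give the vertex to each one of the $r$ words with probability $1/m$, and to none of them with probability $1-r/m$. Every $y^a$ has law $\mu$.

The vertices that are not used by these words form a standard space with parameter $m-r$. We regard its measure $\mu^{(r)}=\bigotimes_j\mu_j^{(r)}$ as a random measure on the original space. If $r'<r$, then, given the first $r'$ words, the remaining ones form a random matching of the same kind in the space with parameter $m-r'$.

Let $g,g'$ be functions on $\Omega_j$ with $\mu_j$-mean zero. A direct check in each of the two spaces shows that
$$
\E\big[g(y^a_j)g'(y^b_j)\big]=-\frac{\mu_j(gg')}{m-1}\quad(a\ne b),\qquad\mu_j^{(r)}(g)=-\frac1{m-r}\sum_{a\le r}g(y_j^a).
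$$
Here $\mu_j(g)$ denotes the integral of $g$. It follows that $\E\mu_j^{(r)}(g)=0$ and
$$
\E\big[\mu_j^{(r)}(g)\,\mu_j^{(r)}(g')\big]=\lambda\,\mu_j(gg'),\qquad\text{where }\lambda:=\frac r{(m-1)(m-r)}\le\frac{2r}{m^2}.
$$

Let $f=\sum_{S\subset[N]}f_S$ be the Hoeffding decomposition of a function $f$ on $\Omega$. Thus $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them, and $\|f\|^2=\sum_S\|f_S\|^2$ in $L^2(\mu)$. The identities above multiply over the coordinates, which has two consequences. First,
\begin{equation}\label{eqhoeff}
\E\big[\mu^{(r)}(f_S)\,\mu^{(r)}(f_T)\big]=\begin{cases}\lambda^{|S|}\|f_S\|^2&\text{if }S=T,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\E(\mu^{(r)}(f)-\mu(f))^2\le\lambda\|f\|^2$. Second, for $a\ne b$ the covariance of $f(y^a)$ and $f(y^b)$ equals $\sum_{S\ne\varnothing}(1-m)^{-|S|}\|f_S\|^2$, which is at most $\|f\|^2/(m-1)^2$. So for $\GG\subset\Omega$ with $\mu(\GG)=\beta$, the number of words $y^a$ in $\GG$ has mean $r\beta$ and variance at most $2r\beta$. By Chebyshev's inequality,
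\begin{equation}\label{eqcheb}
\Prb\big[\text{fewer than $r\beta/2$ of the words $y^1,\ldots,y^r$ lie in }\GG\big]\le\frac8{r\beta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
All asymptotic notation refers to $m\to\infty$, with absolute constants. If $\HH=\binom{[n]}k$, apply Proposition~\ref{proppad} with $\eta=\delta/4$. For either choice of $\HH$ we obtain measures $\rho_i=f_i\mu$ on a standard space such that
$$
f_i\le M:=2C_1\delta^{-3/2},\qquad\ell(v)\le1-\delta/2 .
$$
Let $\GG_i$ be the support of $\rho_i$, so that $\beta_i:=\mu(\GG_i)\ge1/M$. It suffices to find pairwise disjoint words in $\GG_1,\ldots,\GG_s$. Put $r:=2\lceil\delta^2m/2\rceil$ and $\gamma:=r/m=(1+o(1))\delta^2$. Take the random matching $y^1,\ldots,y^r$, and write $\mu':=\mu^{(r)}$. Note that $\lambda\le2\gamma/m$ and $\|f_i\|^2\le M$.

\medskip
\emph{Step 1. With probability $1-o(1)$, every $\GG_i$ contains at least $r/(8M)$ of the words $y^a$.}
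Expose the matching in two halves. By \eqref{eqcheb}, the first half has fewer than $r\beta_i/8$ words in $\GG_i$ with probability at most $16M/r$. By \eqref{eqhoeff} and Chebyshev's inequality, $\mu^{(r/2)}(\GG_i)<\beta_i/2$ with probability at most $8\gamma M/m$. If the latter event does not occur, apply \eqref{eqcheb} in the space with parameter $m-r/2$. It shows that the second half has fewer than $r\beta_i/8$ words in $\GG_i$ with conditional probability at most $32M/r$. As $s\le m$, the probability that the statement fails for some $i$ is at most
$$
8\gamma M+512\,mM^2/r^2=O(\delta^{1/2})+O(\delta^{-7}/m)=o(1).
$$

\emph{Step 2. The loads outside the matching.}
Let $Z_i:=\mu'(f_i)$, and call $i$ \emph{typical} if $|Z_i-1|\le\gamma$. By \eqref{eqhoeff}, the expected number of indices that are not typical is at most $s\lambda M/\gamma^2\le2M/\gamma$. For typical $i$ define the probability measure $\rho_i':=f_i\mu'/Z_i$. Let $\ell'$ be the load of these measures.

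Fix $i$ and write $f=f_i$. For $v\in V_j$ and a function $h$ on $\Omega$, let $T_v(h)$ be obtained by setting $x_j=v$ and integrating the other coordinates of $h$ with respect to $\mu'$. If $i$ is typical and $v$ is unused, then $\rho'_i(v)=T_v(f)/((m-r)Z_i)$. We have $T_v(f_{\{j\}})=m\rho_i(v)-1$, and $T_v(f_S)=\mu'(f_S)$ whenever $j\notin S$. Hence
$$
T_v(f)=m\rho_i(v)+Z_i-1+e_i(v),\qquad e_i(v):=\sum_{S\ni j,\ |S|\ge2}T_v(f_S)-\sum_{S\ni j}\mu'(f_S).
$$
The quantity $e_i(v)$ is defined for all $i$ and all vertices. Apply \eqref{eqhoeff} to the second sum, and its version for the coordinates other than $j$ to the first. Since every vertex has probability $1/m$, this gives
$$
\E\sum_{v\in V_j}\frac{e_i(v)^2}m\le2\sum_{S\ni j,\ |S|\ge2}\lambda^{|S|-1}\|f_S\|^2+2\sum_{S\ni j}\lambda^{|S|}\|f_S\|^2 .
$$
Now sum over $j$. We have $|S|\lambda^{|S|-1}\le2\lambda$ for $|S|\ge2$, and $|S|\lambda^{|S|}\le\lambda$ for all $S$. Therefore
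\begin{equation}\label{eqerr}
\E\sum_{v\in V}\frac{e_i(v)^2}m\le6\lambda M .
\end{equation}
Using $s\le m$ and $\gamma=o(\delta)$, we find that every unused vertex satisfies
$$
\ell'(v)\le\frac1{(1-\gamma)^2}\Big(\ell(v)+\gamma+\frac1m\sum_i|e_i(v)|\Big)\le1-\frac\delta4+\frac2m\sum_i|e_i(v)| .
$$
Let $Q:=\sum_v(\ell'(v)-1+\delta/4)_+^2$, where the sum is over unused vertices. By the Cauchy--Schwarz inequality and \eqref{eqerr}, $\E Q\le24s\lambda M\le48\gamma M=o(1)$.

\medskip
\emph{Step 3. Rounding.}
By Markov's inequality, we can fix a matching $y^1,\ldots,y^r$ for which the conclusion of Step~1 holds, $Q\le1$, and at most $8M/\gamma$ indices are not typical. In the standard space with measure $\mu'$, each vertex has probability at most $2/m$, and the measures $\rho_i'$ have densities at most $2M$. By Proposition~\ref{propenergy}, their energies are at most $\varphi(m/(4M))=O(M\ln m/m)$.

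Apply Theorem~\ref{thmround} in this space with $\eps=\delta/8$. We obtain pairwise disjoint words $x^i\in\GG_i$, all of them disjoint from $y^1,\ldots,y^r$, for all but
$$
8M/\gamma+O(\delta^{-2}M\ln m)+O(1/\delta)=O(m^{7/16}\ln m)
$$
of the indices $i\in[s]$. Each $\GG_i$ contains at least $r/(8M)=\Omega(m^{9/16})$ of the words $y^a$. So we can greedily give each remaining index $i$ its own word $y^a\in\GG_i$. This completes the rainbow matching.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cordeg}]
Put $t:=|\ff|/\Delta(\ff)$. Since $\Delta(\ff)\le|\HH|/m$, we have $t\ge L\ge1/\eps$. Apply Theorem~\ref{thm1} to $\lfloor(1-\eps)t\rfloor$ copies of the uniform measure on $\ff$. It gives $\nu(\ff)\ge(1-\eps)((1-\eps)t-1)\ge(1-3\eps)t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corkonig}]
Put $K:=\lceil L|\HH|/m\rceil$. If $|\ff|<K$, take $w=0$. Otherwise let $t:=\lfloor\nu(\ff)/(1-\eps)\rfloor+1$, so that $(1-\eps)t>\nu(\ff)$. By Theorem~\ref{thm1}, every probability measure $\rho$ on $\ff$ with all masses at most $1/K$ has $\max_v\rho(v)>(1-\eps)/t$. By the minimax theorem, there is $w\ge0$ with $w(V)=t/(1-\eps)$ such that $\E_{A\sim\rho}w(A)>1$ for all these $\rho$. Take $\rho$ to be uniform on the $K$ lightest members of $\ff$. We see that at most $K-1$ members have weight less than $1$. Finally, $w(V)\le(\nu(\ff)+1)/(1-\eps)^2\le(1+6\eps)(\nu(\ff)+1)$.
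\end{proof}

\begin{proof}[Proof of Corollary~\ref{corhall}]
Put $K:=\lceil\delta|\HH|\rceil$. If $|\ff_i|<K$ for some $i$, take any $w$, put $\theta_i=1$, and put all other thresholds equal to zero. Otherwise, by Theorem~\ref{thm2} and the minimax theorem, there is $w\ge0$ with $w(V)=1$ such that $\sum_i\E_{A\sim\rho_i}w(A)>1-\delta$ for all probability measures $\rho_i$ on $\ff_i$ with masses at most $1/K$. Take $\rho_i$ to be uniform on the $K$ lightest members of $\ff_i$, and let $\theta_i$ be the largest weight among these members.
\end{proof}

\section{Discussion}\label{sec4}

The following question was asked for $[n]^k$ in \cite{KK} and studied further in \cite{KP,S}. It makes sense for both of our hypergraphs.

\begin{prob}
For which $\alpha_1,\ldots,\alpha_s\in(0,1]$ do all families $\ff_i\subset\HH$ with $|\ff_i|\ge\alpha_i|\HH|$ have a rainbow matching?
\end{prob}

For $w\ge0$ with $w(V)=1$, let $\theta_w(\alpha)$ be the largest $\theta$ such that at least $\alpha|\HH|$ edges have weight at least $\theta$. Put $\theta_w(\alpha):=\infty$ for $\alpha\le0$. The examples from the introduction show that it is necessary to have $\sum_i\theta_w(\alpha_i)\le1$ for all $w$. For $m\ge m_0$, Corollary~\ref{corhall} shows that it is sufficient to have
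$$
\sum_i\theta_w(\alpha_i-m^{-1/8})\le1-m^{-1/8}\qquad\text{for all }w.
$$
Indeed, the thresholds in that corollary satisfy $\theta_i\le\theta_w(\alpha_i-m^{-1/8})$. So, up to this error and for all $k$, the problem is equivalent to a question about sums of $k$ randomly chosen weights. For $[n]^k$ a better error term can be obtained from the concentration argument in \cite{KK}. For $\binom{[n]}k$ with unrestricted $k$ the reduction appears to be new.

For a single family, the question about sums has been answered for independent samples. Chi, Sun and Wang \cite[Theorem 1.2]{CSW} proved that if $X_1,\ldots,X_k$ are independent, identically distributed and nonnegative, with mean at most $x\le1/k$, then
\begin{equation}\label{eqCSW}
\Prb[X_1+\ldots+X_k\ge1]\le\max\{1-(1-x)^k,(kx)^k\}.
\end{equation}
Together with Corollary~\ref{corkonig}, this gives the following bound, which is uniform in $k$.

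\begin{cor}
There is an absolute constant $C$ with the following property. Let $s\ge1$, $n\ge sk$ and $x:=(1+Cs^{-1/5})s/n$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then
$$
|\ff|\Big/\binom nk\le\max\{1-(1-x)^k,(kx)^k\}+Cs^{-1/5}\cdot\frac{sk}n .
$$
\end{cor}

\begin{proof}
We may assume that $kx\le1$. Apply Corollary~\ref{corkonig} with $\eps=s^{-1/5}/2$ and $L=C_0\eps^{-4}$. We get $w$ with $w(V)\le(1+O(\eps))s$, and the exceptional members of $\ff$ have density $O(\eps sk/n)$.

Sample vertices $v_1,\ldots,v_k$ independently and uniformly. Extend the set of their values to a $k$-set $A$ by adding a uniformly random set $A'$ of new vertices. Then $A$ is uniform in $\binom{[n]}k$, and $\E|A'|\le k^2/(2n)$. By symmetry, $\E w(A')\le k^2w(V)/(2n^2)$. Since $k/n\le1/s$, Markov's inequality gives $\Prb[w(A')>\eps]=O(k/(\eps n))=O(\eps sk/n)$. If $w(A)\ge1$ and $w(A')\le\eps$, then $\sum_iw(v_i)\ge1-\eps$. It remains to apply \eqref{eqCSW} to $X_i=w(v_i)/(1-\eps)$, whose mean is at most $x$ when $C$ is large.
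\end{proof}

Next we show that the condition on sizes in Theorem~\ref{thm1} and Corollary~\ref{cordeg} cannot be dropped for any $k\ge2$. Take an odd $q\ge3$, an integer $m$ divisible by $q$, and $n=km$. Split a set $U\subset[n]$ of size $2m$ into blocks of size $q$. Let $\ff$ consist of the $k$-sets that meet $U$ in exactly two vertices, both from the same block. Every vertex lies in $|\ff|/m$ members of $\ff$, so $|\ff|/\Delta(\ff)=m$. On the other hand $\nu(\ff)\le(1-1/q)m$, since every block has a vertex that is left uncovered. For a random $k$-set $A$, the variable $|A\cap U|$ has mean and mode equal to $2$. It is at most $3$ with probability at least $1/2$, and hence it equals $2$ with probability at least $1/8$. Thus
$$
|\ff|\ge\frac18\cdot\frac{q-1}{2m-1}\binom nk\ge\frac{q-1}{16}\cdot\frac{|\HH|}m .
$$
This shows that $L=\Omega(1/\eps)$ is necessary. We expect that this is the true order of magnitude.

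\begin{conj}
There is an absolute constant $C$ such that Theorem~\ref{thm1} holds for all $L\ge C/\eps$.
\end{conj}

For regular families of constant density, this would give a matching that is only a bounded number of edges short of perfect, for all $k$ at once. It would also be interesting to find the least flatness that suffices in Theorem~\ref{thm2}.

\end{document}
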